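\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\PPADS}{\mathsf{PPADS}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sP}{\#\mathsf{P}}

\title{Counting and finding Hamiltonian cycles in Barnette graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnette's conjecture, recently proved, says that every $3$-connected cubic bipartite planar graph is Hamiltonian. We settle the complexity of counting Hamiltonian cycles in these graphs: the problem is $\sP$-complete, and it is $\NP$-hard to approximate within a factor $2^{n^{1-\epsilon}}$. We then study the problem of finding one cycle by means of perfect matchings of angles in the dual triangulation. We prove that it belongs to $\PPADS$, and we solve it in almost linear time when a one-sided ear decomposition is given. We do not obtain a polynomial-time algorithm for all Barnette graphs.
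\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A {\it Barnette graph} is a simple, $3$-connected, cubic, bipartite planar graph. Barnette conjectured in $1969$ that all such graphs are Hamiltonian. The conjecture was verified under various restrictions on the sizes of the faces (e.g. \cite{G,FS}), and a proof was given by OpenAI in $2026$ \cite{O} (see also \cite{L}).

Hamiltonicity is $\NP$-complete for $2$-connected cubic bipartite planar graphs \cite{ANS}, whereas for Barnette graphs the answer is now always yes. This leaves two computational problems: to count the Hamiltonian cycles, and to find one. Counting is $\sP$-complete for planar graphs of maximum degree three \cite{LOT}, even for grid graphs \cite{MHG}, but these results do not cover Barnette graphs. As for finding a cycle, the proof in \cite{O} shows that a signed sum with exponentially many terms is nonzero, and it explicitly makes no claim of a polynomial-time construction. General algorithms for planar graphs take time $2^{O(\sqrt n)}$ \cite{DPBF}, and a second cycle can be found in linear time once a first one is known \cite{BKN}.

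In this paper, we solve the counting problem (Theorem \ref{count}). For the search problem, we give an upper bound on its complexity (Theorem \ref{search}) and a fast algorithm for a class with no bound on the sizes of the faces (Theorem \ref{sweep}). These two results fall short of a polynomial-time algorithm for all Barnette graphs, whose existence remains open.

The remainder of this section contains the statements and an example. Section \ref{prelim} collects the facts that we need on triangulations, matchings of angles and search problems. Theorems \ref{count}, \ref{search} and \ref{sweep} are proved in Sections \ref{pfcount}, \ref{pfsearch} and \ref{pfsweep}, respectively.

\subsection{Our results for all Barnette graphs}

We write $h(G)$ for the number of Hamiltonian cycles of a graph or digraph $G$, and $n$ for its number of vertices.

\begin{theorem}\label{count}
(1) Computing $h(G)$ for Barnette graphs $G$ is $\sP$-complete.\par
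(2) For every fixed $\epsilon>0$, it is $\NP$-hard to approximate $h(G)$ for Barnette graphs $G$ within a factor $2^{n^{1-\epsilon}}$.
\end{theorem}

The class $\PPADS$ consists of the total search problems that reduce to finding a sink in a succinctly given digraph with a known source, in which all in-degrees and out-degrees are at most one (see Subsection \ref{classes}).

\begin{theorem}\label{search}
Finding a Hamiltonian cycle in a Barnette graph belongs to $\PPADS$.
\end{theorem}

To prove this, we replace the analytic step of \cite{O} by a sign-reversing involution. We then combine it with the involution already present there, following the involution principle of Garsia and Milne \cite{GM}.

\subsection{Our result for one-sided ear decompositions}\label{ears}

Let $T$ be the dual triangulation of a Barnette graph $G$. Its vertex set splits into three independent sets $X$, $Y$, $Z$, which we may name in any order. The subgraph $K$ induced by $X\cup Y$ is a plane bipartite graph. Each face of $K$ contains exactly one vertex of $Z$, and we identify the face with that vertex.

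\begin{definition}\label{defear}
A {\it one-sided ear decomposition} of $T$ is a sequence $\Gamma_0,\ldots,\Gamma_p$ of paths in $K$ from a vertex $x_0\in X$ to a vertex $y_0\in Y$, together with a numbering $Z=\{z_0,\ldots,z_p\}$, with the following properties.\par
(1) $\Gamma_0$ is the edge $x_0y_0$, and $\Gamma_0\cup\Gamma_p$ bounds the face $z_0$.\par
(2) For $1\le i\le p$, the path $\Gamma_i$ is obtained from $\Gamma_{i-1}$ by replacing a subpath by another path with the same ends, called an {\it ear}. The subpath and the ear bound the face $z_i$.\par
(3) This ear has at least one interior vertex, and none of its interior vertices lies on $\Gamma_0\cup\cdots\cup\Gamma_{i-1}$.\par
(4) The last vertex of this ear belongs to $Y$.
\end{definition}

Conversely, start from an edge and attach any nonempty sequence of ears in this way, keeping the graph bipartite. The result is a simple $2$-connected plane bipartite graph, and inserting a vertex in each face gives the dual of a Barnette graph. In particular, the degrees can be arbitrarily large in all three classes $X$, $Y$, $Z$ at once, unlike in \cite{G,FS}.

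\begin{theorem}\label{sweep}
Given a one-sided ear decomposition of $T$, a Hamiltonian cycle of $G$ can be found in time $O(n\,\alpha(n))$, where $\alpha$ is the inverse Ackermann function.
\end{theorem}

The algorithm makes one choice for each ear and never revises it. Its correctness does not depend on the cancellation argument of \cite{O}.

\subsection{Example}\label{example}

Let $G$ be the hexagonal prism. Then $K$ is a cycle $x_0y_1x_1y_2x_2y_0$, and $z_0$, $z_1$ are adjacent to all of its vertices. The single ear $x_0y_1x_1y_2x_2y_0$ gives a one-sided ear decomposition. The algorithm marks one angle in each of five triangles and records the opposite edge:
\[
\begin{array}{c|ccccc}
\text{triangle} & z_1x_0y_1 & z_1x_1y_2 & z_1x_2y_0 & z_0y_1x_1 & z_0y_2x_2\\ \hline
\text{marked vertex} & y_1 & y_2 & z_1 & x_1 & x_2\\
\text{opposite edge} & z_1x_0 & z_1x_1 & x_2y_0 & z_0y_1 & z_0y_2
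\end{array}
\]
The opposite edges form a forest. One of its proper $2$-colorings has classes $\{y_0,x_0,y_1,x_1,y_2\}$ and $\{z_0,x_2,z_1\}$. Both classes induce paths in $T$, and the twelve edges between them are dual to a Hamiltonian cycle of $G$.

\section{Preliminary}\label{prelim}

\subsection{Tree colorings}

The duals of Barnette graphs are exactly the simple triangulations $T$ of the sphere, with at least four vertices, whose faces can be colored black and white so that every edge lies on one face of each color. If $T$ has $k$ black faces, then it has $k$ white faces, $3k$ edges and $k+2$ vertices.

A {\it tree coloring} of $T$ is a map $V(T)\to\{0,1\}$ such that both color classes induce trees. It has exactly $k$ monochromatic edges.

\begin{theorem}\cite{S}\cite[Lemma 5]{APSW}\label{stein}
Hamiltonian cycles of $G$ correspond bijectively to tree colorings of $T$, up to exchanging the two colors. The edges avoided by the cycle are dual to the monochromatic edges.
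\end{theorem}

\subsection{Perfect matchings of angles}

Choose a black face $t_0$ as the outer face, and call its three vertices the {\it roots}. Let $A$ be the set of the other black faces.

\begin{definition}
A {\it perfect matching of angles} is a bijection $s$ from $A$ to the set of non-root vertices such that $s(t)$ is a vertex of $t$ for all $t\in A$. We denote by $Q_s$ the spanning subgraph of $T$ formed by the sides of the faces $t\in A$ opposite to $s(t)$. We call $s$ {\it acyclic} if $Q_s$ is a forest in which the roots lie in three different components.
\end{definition}

These matchings are the states of Tutte's theory of trinity \cite{T}, and they are called states in \cite{O}. The name used here is that of the analogous matchings in triangulated polygons \cite{Y}. The next lemma is due to \cite[Sections 4 and 6]{O}. We include a proof, since we also need it when $T$ has separating triangles.

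\begin{lemma}\label{acyclic}
Let $s$ be an acyclic perfect matching of angles and $e_0$ a side of $t_0$. Let $\chi$ be the proper $2$-coloring of $Q_s$ in which the ends of $e_0$ have color $0$ and the third root has color $1$. Then $\chi$ is a tree coloring of $T$.
\end{lemma}

\begin{proof}
The forest $Q_s$ has $k-1$ edges and $k+2$ vertices. So it has three components, and $\chi$ is well defined. Let $M$ be the set of monochromatic edges of $T$. Every black face has a bichromatic side, and thus exactly one side in $M$. Hence $|M|=k$. Each of the $k$ white faces has at least one side in $M$, so it has exactly one.

For $t\in A$, the side of $t$ in $M$ contains $s(t)$. Direct it away from $s(t)$. In $M\setminus\{e_0\}$, the roots then have out-degree zero and all other vertices have out-degree one. Suppose that $M\setminus\{e_0\}$ contains a cycle, of length $\ell$. This cycle is directed, and the closed disk that it bounds contains no root. Let the disk have $I$ interior vertices, $B$ black faces and $W$ white faces, and let $b$ edges of the cycle have their black face inside. We have
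\[
B+W=2I+\ell-2,\qquad 3(B-W)=2b-\ell,\qquad B-W=2b-\ell,\qquad B=I+b.
\]
The first equality is Euler's formula. The second one counts the sides of the faces in the disk with signs given by the colors, and the third one does the same for the sides in $M$. The last one holds because $s$ is a bijection, and a vertex of the cycle is matched with the black face of its outgoing edge. The middle equalities give $B=W$ and $\ell=2b$. The first one then gives $B=I+b-1$, a contradiction.

Thus $M\setminus\{e_0\}$ is a forest, and by the out-degrees each component contains exactly one root. So $M$ is a spanning forest with two components. As both colors occur, these components are the subgraphs induced by the color classes.
\end{proof}

\subsection{Pairs of matchings}

A {\it pair} is an ordered pair $(r,s)$ of perfect matchings of angles with $r(t)\ne s(t)$ for all $t\in A$. The edges $r(t)\to s(t)$ form disjoint directed cycles covering the non-root vertices. Let $D(r,s)$ be the underlying undirected graph; such cycle covers also appear in \cite{EM}. The pairs with a given $D(r,s)$ correspond to the independent choices of orientations of its cycles. Let $J(r,s)$ be the number of clockwise cycles minus the number of counterclockwise cycles.

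\begin{proposition}\cite[Sections 3--6]{O}\label{pairs}
Suppose that $T$ has no separating triangle.\par
(1) A pair exists, and one is obtained from an integral maximum flow.\par
(2) For every pair, all cycles of $D(r,s)$ have odd length.\par
(3) Let $(r,s)$ be a pair and $C$ a cycle of $Q_s$. On each face $t\in A$ having a side on $C$, replace $r(t)$ by the vertex of $t$ different from $r(t)$ and $s(t)$. This gives a pair $(r',s)$ with $J(r',s)=J(r,s)\pm2$.\par
(4) If $(r,s)$ is a pair and $Q_s$ has no cycle, then $s$ is acyclic.\par
(5) There are weights $a(t,v)$, for $t\in A$ and $v\in t$, with the following property. For a cycle $C$ of any $D(r,s)$, let $L_+(C)$ (resp., $L_-(C)$) be the sum of $a(t,v)$ over the edges of $C$, where $t$ is the black face of the edge and $v$ is its head in the counterclockwise (resp., clockwise) orientation. Then $L_+(C)>L_-(C)$.
\end{proposition}

The weights in (5) are constructed in \cite[Section 5.2]{O} by summing unit flows along at most $k$ paths in a dual graph. Hence they are integers, computable in polynomial time. Adding a constant to all of them does not change $L_+(C)-L_-(C)$, so we take them positive.

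\subsection{Search problems}\label{classes}

Let $S,P:\{0,1\}^N\to\{0,1\}^N$ be Boolean circuits. They define a digraph with an arc $\xi\to\eta$ whenever $\xi\ne\eta$, $S(\xi)=\eta$ and $P(\eta)=\xi$. In the problem {\sc Sink}, we are given $S$, $P$ and a vertex of in-degree zero and out-degree one. We have to find a vertex of in-degree one and out-degree zero. The class $\PPADS$ consists of the total $\NP$ search problems reducible to {\sc Sink} \cite{BCEIP}.

\begin{theorem}\cite{BJ}\label{turing}
A total $\NP$ search problem that can be solved in polynomial time with an oracle for {\sc Sink} belongs to $\PPADS$.
\end{theorem}

\section{Proof of Theorem \ref{count}}\label{pfcount}

We reduce from the following problem. The result is proved in \cite{MHG} even for directed grid graphs.

\begin{theorem}\cite{MHG}\label{source}
For planar digraphs $H$ whose underlying graph is simple and has maximum degree at most three, computing $h(H)$ is $\sP$-complete and deciding whether $h(H)>0$ is $\NP$-complete.
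\end{theorem}

We first encode the Hamiltonian cycles of $H$ as the heaviest tree colorings of a weighted triangulation, and then remove the weights. The first step passes through spanning trees of a plane hypergraph, whose relation to such problems is known from \cite{AF,FS}.

\subsection{A weighted triangulation}

Fix a plane embedding of $H$. We may assume that its underlying graph is $2$-connected and that all in-degrees and out-degrees are positive, since otherwise $h(H)=0$. Every vertex has in-degree one or out-degree one, so we can choose an arc $a\to b$ that lies in all Hamiltonian cycles. Let $E_0$ be the set of arcs leaving $a$ or entering $b$. Then $|E_0|\le3$. A directed Hamiltonian path avoiding $E_0$ must run from $b$ to $a$, so there are exactly $h(H)$ such paths.

A {\it fork} at a vertex $v$ consists of two arcs outside $E_0$ that both enter $v$ or both leave $v$. There is at most one fork at $v$, and its arcs are consecutive around $v$. Forget the directions and subdivide every arc $e$ by a vertex $z_e$. For each fork $\{e,f\}$ at $v$, add a vertex $p_v$ adjacent to $z_e$ and $z_f$, drawn in the angle between $e$ and $f$. This gives a simple $2$-connected plane bipartite graph $N$ with classes
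\[
X=V(H)\cup\{p_v\},\qquad Z=\{z_e\}.
\]
Insert a vertex in every face of $N$, joined to all vertices of that face, and let $Y$ be the set of these new vertices. We obtain a simple triangulation $T$. Coloring its faces by the cyclic order in which they meet $X$, $Y$, $Z$ shows that its dual $G$ is a Barnette graph.

Give weight $w=0$ to the edges between $X$ and $Y$, and weight $w=1$ to all other edges. Then, for each $e\in E_0$, choose one edge between $z_e$ and $Y$ and raise its weight to $2$. For a tree coloring $\chi$, let $w(\chi)$ be the total weight of its monochromatic edges. Put $w^*=k+|E_0|$.

\begin{lemma}\label{heavy}
Every tree coloring satisfies $w(\chi)\le w^*$. Up to exchanging the colors, exactly $h(H)$ of them satisfy $w(\chi)=w^*$.
\end{lemma}

\begin{proof}
The inequality holds because there are $k$ monochromatic edges. Equality holds if and only if all edges of weight $0$ are bichromatic and all edges of weight $2$ are monochromatic. The subgraph induced by $X\cup Y$ is connected, as the neighbors of each vertex of $Z$ form a cycle in it. So, up to exchanging the colors, equality means that $X$ has color $0$, while $Y$ and the vertices $z_e$ with $e\in E_0$ have color $1$.

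A $2$-coloring of this form is determined by the set $U$ of arcs $e\notin E_0$ such that $z_e$ has color $0$. Let $N_U$ be the subgraph induced by color $0$. We claim that the coloring is a tree coloring as soon as $N_U$ is a tree. Indeed, no face is monochromatic, so there are $k$ monochromatic edges. Hence the subgraph induced by color $1$ has one edge fewer than it has vertices. It has no cycle, since such a cycle would have vertices of $X$ on both sides and would disconnect $N_U$. This proves the claim.

Suppose that $N_U$ is a tree. Then $U$ contains at least one arc of each fork $\{e,f\}$, since $p_v$ is not isolated. It does not contain both, since $vz_ep_vz_f$ would be a cycle. Thus all vertices $p_v$ are leaves, and $U$ is a spanning tree of $H$ with all in-degrees and out-degrees at most one. This is a directed Hamiltonian path avoiding $E_0$. Conversely, such a path runs from $b$ to $a$, so it contains exactly one arc of each fork, and $N_U$ is a tree.
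\end{proof}

\subsection{Removing the weights}

Let $R$ be the hexagonal prism, formed by two hexagons and six rungs. It has eight Hamiltonian cycles: six use two consecutive rungs and no other rung, and two use all rungs. Fix a vertex $x$ of $R$. The rung at $x$ is avoided by four of these cycles, and each of the other two edges at $x$ is avoided by two.

Let $e$ be an edge of a Barnette graph and $v$ an end of $e$. To {\it insert a prism on $e$}, delete $v$, delete $x$ from a copy of $R$, and join the two triples of loose edges in a planar way, so that $e$ is joined to the rung at $x$. We regard the three joined edges as the old edges at $v$. In the dual, this fills a face with a triangulation whose faces can be colored compatibly. So the result is a Barnette graph with ten more vertices.

\begin{lemma}\label{prism}
Contracting the inserted prism to $v$ maps Hamiltonian cycles of the new graph to Hamiltonian cycles of the old one. A cycle has four preimages if it avoids $e$, and two otherwise.
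\end{lemma}

\begin{proof}
A Hamiltonian cycle of the new graph uses exactly two of the three joined edges, as they form an edge cut. It therefore amounts to a Hamiltonian cycle of the old graph and one of $R$ that avoid corresponding edges at $v$ and $x$. The assertion follows from the above count for $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Membership in $\sP$ is clear. Transfer the weights from $T$ to the dual edges of $G$. Their sum is $W=2k+|E_0|$. Let $L\ge k+2$, and let $G_L$ be obtained by inserting $Lw(e)$ prisms, one after another, on every edge $e$ of $G$. It has $n=2k+10LW=O(Lk)$ vertices. By Theorem \ref{stein} and repeated use of Lemma \ref{prism},
\[
h(G_L)=2^{LW}\sum_{\chi}2^{Lw(\chi)},
\]
where $\chi$ runs over the tree colorings of $T$ up to exchanging the colors. There are at most $2^{k+1}$ terms. So Lemma \ref{heavy} gives
\begin{equation}\label{gap}
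h(H)\le\frac{h(G_L)}{2^{L(W+w^*)}}\le h(H)+2^{k+1-L}.
\end{equation}
For $L=k+2$, we recover $h(H)$ as the integer part of the middle term. This proves (1) by Theorem \ref{source}.

For (2), take $L=k^c$, where the fixed integer $c\ge2$ satisfies $(c+1)(1-\epsilon)<c$. For large $k$, we have $2n^{1-\epsilon}<L-k-1$. By (\ref{gap}), an approximation of $h(G_L)$ within a factor $2^{n^{1-\epsilon}}$ then decides whether $h(H)>0$.
\end{proof}

\section{Proof of Theorem \ref{search}}\label{pfsearch}

Suppose first that $T$ has no separating triangle. The main step is the following.

\begin{proposition}\label{descent}
Let $(r_0,s_0)$ be a pair such that $D(r_0,s_0)$ has $c$ cycles. In polynomial time, with at most one call to {\sc Sink}, we can find either an acyclic perfect matching of angles or a pair $(r,s)$ such that $D(r,s)$ has fewer than $c$ cycles.
\end{proposition}

\subsection{Two involutions}

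Take positive integer weights as in Proposition \ref{pairs}(5), and put $\omega(s)=\sum_{t\in A}a(t,s(t))$. A {\it configuration} is a tuple
\[
\xi=(r,s,m_1,\ldots,m_c),
\]
where $(r,s)$ is a pair and each $m_i$ is an integer with $1\le m_i\le\omega(s)$. By Proposition \ref{pairs}(2), we have $J(r,s)\equiv k-1\pmod 2$. We define the {\it sign} of $\xi$ to be $(-1)^{(J(r,s)+k-1)/2}$.

Suppose that $Q_s$ has a cycle. Choose one by a fixed polynomial-time rule depending only on $s$, and let $r'$ be given by Proposition \ref{pairs}(3). We put
\[
\psi(\xi)=(r',s,m_1,\ldots,m_c).
\]
Since $s$ is unchanged, $\psi$ is a sign-reversing involution on the configurations for which $Q_s$ has a cycle.

To define the second involution, list the cycles $C_1,\ldots,C_d$ of $D(r,s)$ in an order independent of their orientations. We have
\[
\omega(s)=\sum_{j=1}^dL_-(C_j)+\sum_{C_j\ \text{counterclockwise}}\bigl(L_+(C_j)-L_-(C_j)\bigr).
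\]
Accordingly, we divide $\{1,\ldots,\omega(s)\}$ into consecutive nonempty blocks. Block $0$ has size $\sum_jL_-(C_j)$. It is followed by a block $j$ of size $L_+(C_j)-L_-(C_j)$ for each counterclockwise cycle $C_j$, in increasing order of $j$. The {\it address} of $m_i$ consists of the index of its block and its position within that block.

We call $C_j$ {\it occupied} if some $m_i$ lies in block $j$. In particular, clockwise cycles are never occupied. We call $\xi$ {\it saturated} if all cycles are occupied. If $\xi$ is not saturated, we define $\varphi(\xi)$ by reversing the first unoccupied cycle and replacing each $m_i$ by the integer with the same address for the new pair.

\begin{lemma}\label{phi}
(1) The map $\varphi$ is a sign-reversing involution on the configurations that are not saturated.\par
(2) A saturated configuration satisfies $d\le c$ and $J(r,s)=-d$.
\end{lemma}

\begin{proof}
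Reversing an unoccupied cycle creates or deletes one block that contains no $m_i$. It does not change $D(r,s)$ or the sizes of the other blocks. So all addresses remain valid, and the set of occupied cycles is unchanged. Thus a second application of $\varphi$ reverses the same cycle and restores $\xi$. The reversal changes $J$ by $\pm2$, which proves (1). In a saturated configuration, all $d$ cycles are counterclockwise, and each of their blocks contains one of the $c$ integers $m_i$. This proves (2).
\end{proof}

\subsection{Reduction to finding a sink}

\begin{proof}[Proof of Proposition \ref{descent}]
Orient all cycles of $D(r_0,s_0)$ counterclockwise, and let $m_i$ be the first element of block $i$ for $1\le i\le c$. This gives a saturated configuration $\xi_0$. Let $\Omega$ be the set of configurations with the same sign as $\xi_0$. On $\Omega$, the partial maps
\[
S=\varphi\circ\psi,\qquad P=\psi\circ\varphi
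\]
are inverse to each other. Configurations have descriptions of polynomial length and can be recognized in polynomial time, and $S$ and $P$ can be evaluated in polynomial time. We extend both maps by the identity to all other strings of that length.

As $\xi_0$ is saturated, it has no predecessor. If the partial map $S$ is undefined at $\xi_0$, put $\xi=\xi_0$. Otherwise we have an instance of {\sc Sink}, and any solution is an element $\xi\in\Omega$ at which the partial map $S$ is undefined.

If $\psi(\xi)$ is undefined, then the second matching of $\xi$ is acyclic by Proposition \ref{pairs}(4). Otherwise $\psi(\xi)$ is saturated, and its sign is opposite to that of $\xi_0$. By Lemma \ref{phi}(2), its number of cycles is at most $c$ and different from $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{search}]
By Theorems \ref{stein} and \ref{turing}, it suffices to find a tree coloring in polynomial time with an oracle for {\sc Sink}. We do so with a prescribed monochromatic side $e_0$ of a prescribed face $t_0$.

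Suppose that $T$ has no separating triangle. After exchanging black and white if necessary, $t_0$ is black. We compute a pair by Proposition \ref{pairs}(1) and apply Proposition \ref{descent} repeatedly. The number of cycles is positive and less than $k$, so we reach an acyclic matching after fewer than $k$ rounds. Lemma \ref{acyclic} gives the required coloring.

In general, we follow \cite[Section 7]{O} and cut $T$ along a separating triangle. On either side, three times the difference between the numbers of black and white faces is a sum of three signs, one for each edge of the triangle. So these signs agree, and capping off gives two smaller triangulations with properly colored faces. We color the one containing $t_0$ first. The common triangle then has exactly one monochromatic side, which we prescribe for the other one. After exchanging colors in the latter if necessary, the two colorings agree on the triangle. For each color, the two trees meet in a vertex or an edge, so their union is an induced tree. The recursion produces $O(k)$ pieces and thus takes polynomial time.
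\end{proof}

\section{Proof of Theorem \ref{sweep}}\label{pfsweep}

We use the notation of Subsection \ref{ears}. We take $t_0=x_0y_0z_0$ and call its color black. Our goal is to construct an acyclic perfect matching of angles, one ear at a time.

\subsection{The invariant}

Direct each edge of $K$ as it is traversed by the paths $\Gamma_i$. We call it an {\it $XY$-edge} or a {\it $YX$-edge} according to the classes of its tail and head. We say that $z_i$ {\it creates} the edges of the $i$-th ear and {\it covers} the edges of the subpath that this ear replaces. In addition, $z_0$ creates $x_0y_0$ and covers the edges of $\Gamma_p$.

The creating face always lies on the same side of the directed edge, and the color of a triangle is determined by the cyclic order of $X$, $Y$, $Z$ on it. Hence the black face $t(e)$ containing an edge $e$ of $K$ is given as follows: its third vertex creates $e$ if $e$ is an $XY$-edge, and covers $e$ if $e$ is a $YX$-edge. Note also that the $YX$-edges of $\Gamma_i$ partition the interior vertices of $\Gamma_i$.

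Let $A_i$ be the set of black faces containing one of $z_1,\ldots,z_i$. Let $V_i$ consist of $z_1,\ldots,z_i$ and the vertices of $\Gamma_0,\ldots,\Gamma_i$. Suppose that a vertex $s(t)\in t$ has been chosen for each $t\in A_i$. We denote by $F_i$ the graph on $V_i$ formed by the opposite edges. An {\it anchor} is a vertex of $\Gamma_i$ that lies in $s(A_i)\cup\{x_0,y_0\}$. We order the vertices of $\Gamma_i$ from $x_0$ to $y_0$, and consider the following conditions.
\begin{itemize}
\item[(a)] The map $s$ is injective on $A_i$. Its image consists of the vertices of $V_i$ not on $\Gamma_i$ and exactly one end of each $YX$-edge of $\Gamma_i$.
\item[(b)] The graph $F_i$ is a forest, and each component contains exactly one anchor. We write $\rho(v)$ for the anchor in the component of $v$.
\item[(c)] Every vertex $y\in Y$ on $\Gamma_i$ satisfies $\rho(y)\ge y$.
\end{itemize}
These conditions hold for $i=0$.

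\begin{lemma}\label{cross}
Let $v_1<v_2<v_3<v_4$ be vertices of $\Gamma_i$. If $F_i$ connects $v_1$ to $v_3$ and $v_2$ to $v_4$, then all four lie in the same component.
\end{lemma}

\begin{proof}
The graph $F_i$ is drawn in the closed disk bounded by $\Gamma_0\cup\Gamma_i$ that contains $z_1,\ldots,z_i$. Two paths in a disk whose ends alternate on the boundary must meet.
\end{proof}

\subsection{Adding an ear}

\begin{proposition}\label{step}
If $s$ satisfies (a)--(c) on $A_{i-1}$, then it extends to $A_i$ so that (a)--(c) hold.
\end{proposition}

\begin{proof}
Put $z=z_i$, and let the ear run from $u$ to $y\in Y$. In this proof, $\rho$ refers to $F_{i-1}$. Let $e_1,\ldots,e_q$ be the $YX$-edges covered by $z$, in order, and let $C$ be the set of their anchors. The ends of these edges are the interior vertices of the replaced subpath, together with $u$ if $u\in Y$. All elements of $C$ precede $y$, so (c) gives
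\begin{equation}\label{safe}
\rho(y)\notin C.
\end{equation}
Let $f_j=x_jy_j$ for $1\le j\le l$ be the $XY$-edges of the ear, in order, so that $y_l=y$. If $u\in X$, then $x_1=u$ and $l\ge2$. If $u\in Y$, then the ear begins with the edge $ux_1$, and $u$ is the tail of $e_1$. The faces to be matched are $t(e_1),\ldots,t(e_q)$ and $t(f_1),\ldots,t(f_l)$.

We match $t(e_j)$ with the end of $e_j$ that is not an anchor, with one exception in Case 4 below. The opposite edge then joins $z$ to the anchor on $e_j$. For the other faces, we use one of two rules.

The {\it forward rule} puts $s(t(f_j))=y_j$ for $j<l$ and $s(t(f_l))=z$. It adds the edges $zx_j$ for $j<l$ and the edge $x_ly$. The vertices $y_1,\ldots,y_{l-1}$ become isolated anchors.

The {\it backward rule} puts $s(t(f_j))=x_j$ whenever $x_j\ne u$. For these $j$, it adds the edge $zy_j$, and $x_j$ becomes an isolated anchor. In particular, it adds $zy$. The face matched with $z$ is specified in Cases 2 and 4.

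\smallskip
{\it Case 1: $u\in X$ and $\rho(u)\notin C$.} We use the forward rule. The vertex $z$ is joined once to each component with anchor in $C$ and once to the component of $u$. These components are distinct. They merge into a tree whose only remaining anchor is $\rho(u)$. The new vertices $x_j$ are leaves.

\smallskip
{\it Case 2: $u\in X$ and $\rho(u)\in C$.} We use the backward rule and put $s(t(f_1))=z$, which attaches $y_1$ to $u$ as a leaf. The vertex $z$ is joined once to each component with anchor in $C$ and once to the component of $y$. These are distinct by (\ref{safe}). They merge into a tree with anchor $\rho(y)$, which contains $y_1,\ldots,y_{l-1}$.

\smallskip
{\it Case 3: $u\in Y$ and $\rho(u)$ is an end of $e_1$.} We use the forward rule. Both ends of $e_1$ are now in the image of $s$, so $u$ is the anchor on the edge $ux_1$. The components with anchors in $C$ merge through $z$ into a tree that contains $u$, and $u$ is its only anchor. The vertices $x_j$ are leaves.

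\smallskip
{\it Case 4: $u\in Y$ and $\rho(u)$ is not an end of $e_1$.} Write $e_1=ux$. Then $u$ is not an anchor, so $x$ is one. We put $s(t(e_1))=z$ and use the backward rule. Thus $u$ stays outside the image of $s$, and $x_1$ is the anchor on $ux_1$. The vertex $z$ is joined once to each component with anchor in $(C\setminus\{x\})\cup\{\rho(y)\}$. By (\ref{safe}), this gives a tree with anchor $\rho(y)$, which contains $y_1,\ldots,y_{l-1}$ and does not contain $x$. The only new edge meeting the old component of $x$ is $ux$, and it attaches this component to that of $u$. So no cycle is formed. The new anchor of $u$ is $\rho(y)$ if $\rho(u)\in C$, and $\rho(u)$ otherwise.

\smallskip
In each case, $z$ is used once, all vertices leaving the path have been used, and each $YX$-edge of the ear has exactly one end in the image of $s$. Hence (a) holds, and the above descriptions give (b).

It remains to check (c). A new vertex of $Y$ is either an anchor or has anchor $\rho(y)\ge y$. Let $v\in Y$ lie on both $\Gamma_{i-1}$ and $\Gamma_i$. If $\rho(v)\notin C$, then its anchor does not change. Suppose that $\rho(v)\in C$. Then $v\le\rho(v)<y$, and so $v\le u$. In Cases 2, 3 and 4, the new anchor of $v$ is at least $u$; in Case 4 we use here that $\rho(u)\ge u$ by (c). In Case 1, the new anchor of $v$ is $\rho(u)$. We have $v<u<\rho(v)$ on $\Gamma_{i-1}$, and $u$ and $v$ lie in different components of $F_{i-1}$. By Lemma \ref{cross}, $\rho(u)<v$ is impossible. This proves (c).
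\end{proof}

\begin{proof}[Proof of Theorem \ref{sweep}]
Apply Proposition \ref{step} for $i=1,\ldots,p$. The faces of $A\setminus A_p$ are the faces $t(e)$ for the $YX$-edges $e$ of $\Gamma_p$, and they contain $z_0$. Match each of them with the end of $e$ that is not an anchor. By (a), this completes $s$ to a perfect matching of angles. The new opposite edges join $z_0$ to all anchors other than $x_0$ and $y_0$. By (b), $Q_s$ is a forest in which $x_0$, $y_0$ and $z_0$ lie in different components. Lemma \ref{acyclic} and Theorem \ref{stein} now give a Hamiltonian cycle.

To run the algorithm, we store the components of $F_i$ and their anchors in a union--find structure. The $i$-th step needs a number of operations proportional to the degree of $z_i$, and these degrees sum to $n$. Coloring $Q_s$ and listing the bichromatic edges take linear time. The total time is therefore $O(n\,\alpha(n))$.
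\end{proof}

\end{document}
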